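\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=(\arabic*)}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Finf}{\mathrm{F}_\infty}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\MC}{Mc}
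\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Wh}{Wh}

\title[Automorphisms of one-relator groups]{One-relator groups, automorphisms and splittings over ascending cyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which one-relator groups have finitely generated automorphism group. For a one-ended, non-solvable one-relator group $G$, finite generation of $\Out(G)$ fails exactly when $G$ splits over an infinite cyclic subgroup which is conjugate to a proper subgroup of itself. Whenever the automorphism group of a one-relator group is finitely generated, it is finitely presented, and indeed of type $\Finf$.

The canonical hierarchy of Kharlampovich and Miasnikov reduces the problem to one about McCool groups of generalised Baumslag--Solitar groups. We solve this problem by bounding the edge stabilisers in any family of trees in which a filling set of elements stays short.
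\end{abstract}

\maketitle

\section{Introduction}

\subsection{One-relator groups}

A \emph{one-relator group} is a group with a presentation $\langle x_1,\dots,x_n \mid r\rangle$. These groups have much in common with free-by-cyclic groups, and many groups belong to both classes. Their automorphisms, however, behave differently.

For a free-by-cyclic group $G$, Andrew and Martino \cite{AM} showed that $\Out(G)$ is finitely generated if the monodromy grows linearly or the fibre has rank 3. Their method is to find an invariant tree and then study the McCool groups of its vertex stabilisers. Andrew, Guerch, Horbez and Wade \cite{AGHW} have since proved that $\Out(G)$, and all of its McCool subgroups, are of type VF for every free-by-cyclic group.

No such statement holds for one-relator groups. Write $\BS(m,n)=\langle a,t \mid ta^mt^{-1}=a^n\rangle$. Collins and Levin \cite{CL} showed that $\Out(\BS(2,4))$ is not finitely generated, and Brunner \cite{Brunner} found that the outer automorphism group of the Baumslag--Gersten group is $\Z[\frac12]$. We show that these examples share a feature which accounts for every failure of finite generation.

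Call an infinite cyclic subgroup of $G$ \emph{ascending} (in $G$) if it is conjugate to a proper subgroup of itself.

\begin{restatable}{thm}{mainthm}
\label{thm:main}
Let $G$ be a one-ended one-relator group. The following are equivalent:
\begin{enumerate}
\item $\Out(G)$ is finitely generated;
\item $\Out(G)$ is of type $\Finf$;
\item either $G$ is solvable, or $G$ does not split over an ascending cyclic subgroup.
\end{enumerate}
\end{restatable}

This settles the question for all one-relator groups. Those which are free or have torsion are hyperbolic, and are covered by Theorem~\ref{thm:mccool} below. Any other has the form $G_0*F$, where $F$ is free and $G_0$ is a one-ended one-relator group \cite[Proposition II.5.13]{LS}.

\begin{restatable}{cor}{maincor}
\label{cor:main}
Let $G$ be a one-relator group. Either $\Aut(G)$ and $\Out(G)$ are both of type $\Finf$, or neither is finitely generated. The second case occurs exactly when $G$ has a one-ended, non-solvable free factor which splits over an ascending cyclic subgroup.
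\end{restatable}

The positive half of Theorem~\ref{thm:main} is a special case of a result about McCool groups. Here $\MC(G;\cH)$ is the group of outer automorphisms which act by conjugation on each member of a family $\cH$ of subgroups.

\begin{restatable}{thm}{mccoolthm}
\label{thm:mccool}
Let $G$ be a one-relator group or a generalised Baumslag--Solitar group, and let $\cH$ be a finite family of finitely generated subgroups. If $G$ does not split over an ascending cyclic subgroup relative to $\cH$, then $\MC(G;\cH)$ is of type $\Finf$.
\end{restatable}

A group has an ascending subgroup if and only if it contains $\BS(1,n)$ for some $|n|\geq 2$. So if a one-relator group contains no such group, all of its McCool groups are of type $\Finf$. For generalised Baumslag--Solitar (GBS) groups, the case where $\cH$ is empty and there are no ascending subgroups is known \cite{GL07,Lev07}.

Our starting point is the structure theory in the recent preprint of Kharlampovich and Miasnikov on the isomorphism problem \cite{KM}, which we state as Theorem~\ref{thm:KM}. A torsion-free one-relator group is hyperbolic relative to canonical subgroups, and these can be cut into GBS groups by a finite sequence of canonical splittings.

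To pass through one of these splittings we use Proposition~\ref{prop:tree}. It builds on the analysis of Bass--Jiang \cite{BJ} and Levitt \cite{Lev05}. Its treatment of non-elliptic subgroups is an algebraic version of the transverse covering construction of \cite{AGHW}.

The main work lies in the GBS groups. For free-by-cyclic groups the corresponding pieces are virtually free-times-cyclic, and one can divide by the centre. Ours may have no centre, and may contain $\Z[\frac1n]$, so that it is not clear that limiting actions on $\R$-trees are stable. Proposition~\ref{prop:levels} deals with this, and is used in both directions of Theorem~\ref{thm:main}. In one direction it gives stability. In the other it shows that a finitely generated group of automorphisms preserves a lattice of rational cocycles, which twists about an ascending subgroup cannot do.

We do not decide whether the groups in Theorem~\ref{thm:mccool} are virtually torsion-free, and so our conclusion is type $\Finf$ and not type VF.

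\section{Background}

\subsection{Notation, trees and finiteness properties}

Groups act on the left, $\Ad(g)$ is the map $x\mapsto gxg^{-1}$, and $C_G(H)$ and $Z(G)$ denote centralisers and centres. Trees are simplicial unless we say otherwise, and a $G$-tree has no inversions. A \emph{splitting} of $G$ is a minimal $G$-tree with no global fixed point. It is \emph{relative to} $\cH$ if every member of $\cH$ is elliptic. It is \emph{acylindrical} if the fixed subtrees of non-trivial elements have uniformly bounded diameter. We write $l_T$ for translation length.

We use three standard facts without comment. A finitely generated group is elliptic if its generators and their pairwise products are. If a finitely generated group acts minimally with finitely generated edge stabilisers, then the quotient is finite and the vertex stabilisers are finitely generated. Finally, if a vertex stabiliser $G_v$ acts on a tree $S$ in which the incident edge stabilisers are elliptic, then we may \emph{refine} the original tree, replacing $v$ by $S$.

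For a $G$-tree $T$ and $\alpha\in\Aut(G)$, let $T_\alpha$ be the same tree with $g$ acting as $\alpha(g)$. The automorphisms for which $T_\alpha$ is equivariantly isomorphic to $T$ form a group $\Aut^T(G)$, with image $\Out^T(G)$ in $\Out(G)$. If $T$ is minimal and irreducible, the isomorphism is unique, and so $\Aut^T(G)$ acts on $T$. We call $T$ \emph{canonical} if $\Aut^T(G)=\Aut(G)$.

\begin{defn}
The \emph{McCool group} $\MC(G;\cH)$ consists of the outer automorphisms having, for each $H\in\cH$, a representative which is the identity on $H$. We put $\MC^T(G;\cH)=\MC(G;\cH)\cap\Out^T(G)$.
\end{defn}

Throughout, $\cH$ denotes a finite family of finitely generated subgroups.

Type $\Finf$ is preserved by commensurability, by extensions, and by taking quotients by normal subgroups of type $\Finf$. A group is of type $\Finf$ if it acts cocompactly on a contractible complex with cell stabilisers of type $\Finf$. See \cite[Chapter 7]{Geo}.

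Suppose $G$ is hyperbolic, or is finitely presented of cohomological dimension at most 2. Then $G$ is of type $\Finf$, and its finitely generated subgroups have finitely generated centres (see \cite[Section 8]{Bieri} for the second case). Every one-relator group and every GBS group is of one of these two kinds.

\subsection{Deformation spaces and JSJ trees}

Two splittings lie in the same \emph{deformation space} if they have the same elliptic subgroups. The following is the part of the theory of non-ascending deformation spaces that we need.

\begin{thm}[{\cite[Theorems 6.1, 7.2, 7.6 and Proposition 7.1]{GL07}}]
\label{thm:spine}
Let $S$ be an irreducible splitting of a finitely generated group $G$, with deformation space $\cD$. Suppose each edge stabiliser is finite, or is infinite cyclic and not ascending. Then the stabiliser of $\cD$ in $\Out(G)$ acts on a contractible simplicial complex, the \emph{spine}, with these properties:
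\begin{enumerate}
\item its vertices are trees in $\cD$, and its simplices are chains of collapses;
\item these trees have a bounded number of orbits of edges, and each of their edge stabilisers is an edge stabiliser of $S$.
\end{enumerate}
\end{thm}

Let $G$ be finitely presented, and let $\cA$ be a family of subgroups closed under conjugation and passing to subgroups. An \emph{$(\cA,\cH)$-tree} has edge stabilisers in $\cA$ and is relative to $\cH$. It is \emph{universally elliptic} if its edge stabilisers are elliptic in every $(\cA,\cH)$-tree. A \emph{JSJ tree} is a minimal universally elliptic tree which maps equivariantly to all the others. JSJ trees exist and lie in a single deformation space, and every universally elliptic splitting is a collapse of one \cite[Section 2]{GL17}. A vertex stabiliser is \emph{rigid} if it is elliptic in every $(\cA,\cH)$-tree.

\begin{thm}[{\cite[Theorem 6.5]{GL17}}]
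\label{thm:QH}
Let $\cA$ consist of the virtually polycyclic subgroups of Hirsch length at most 2. Then each vertex stabiliser $G_v$ of a JSJ tree is rigid, virtually polycyclic, or QH.

In the QH case, $G_v$ maps onto the fundamental group of a compact hyperbolic 2-orbifold, with finite or virtually cyclic kernel (the \emph{fibre}). The image of an incident edge stabiliser, or of the intersection of $G_v$ with a conjugate of a member of $\cH$, is finite or lies in a boundary subgroup.
\end{thm}

Suppose all edge stabilisers of a splitting $S$ are virtually $\Z^2$. A \emph{cylinder} is the subtree formed by the edges with stabilisers in a given commensurability class. The \emph{tree of cylinders} has a vertex for each cylinder and for each vertex of $S$ lying in at least two cylinders, with edges given by inclusion. It is minimal and depends only on the deformation space of $S$ \cite{GL11}.

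For relatively hyperbolic groups we use the following description. A subgroup is \emph{elementary} if it is parabolic or virtually cyclic.

\begin{thm}[{\cite[Section 3.3 and Theorems 4.3, 4.6]{GL15}}]
\label{thm:GL}
Let $G$ be hyperbolic relative to a finite family $\cP$ of infinite finitely generated subgroups, and one-ended relative to $\cP\cup\cH$. Let $M\leq \MC(G;\cH)$ preserve the conjugacy class of each member of $\cP$, and be maximal with this property.

There is a minimal $M$-invariant tree $T_{can}$, relative to $\cP\cup\cH$, whose vertex stabilisers are maximal elementary, rigid, or QH with finite fibre. Its edge stabilisers are finitely generated, and are maximal elementary in the adjacent rigid or QH group. A finite index subgroup $M^1\leq M$ acts by conjugation on each rigid vertex stabiliser and fits in an exact sequence
\[
1\to\mathcal T\to M^1\to \prod_i M_i\times\prod_j\MC(P_j;\cK_j)\to 1 .
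\]
Here $\mathcal T$ is the group of twists of $T_{can}$, and each $M_i$ maps with finite kernel onto a finite index subgroup of the mapping class group of a 2-orbifold. The $P_j$ are the parabolic vertex groups, and $\cK_j$ is a finite family made up of the incident edge groups and of conjugates of members of $\cH$. Every splitting of $P_j$ relative to $\cK_j$ refines $T_{can}$ to a tree relative to $\cH$.
\end{thm}

The mapping class group of a compact hyperbolic 2-orbifold is the group of outer automorphisms of its fundamental group preserving the boundary subgroups. It is commensurable with the mapping class group of a surface \cite{Fuj}, so is of type $\Finf$. The group $\mathcal T$ is the quotient of $\prod C_{G_v}(G_e)$, taken over the ends of edges in the quotient graph, by a central subgroup generated by copies of the centres of the vertex and edge groups \cite[Proposition 3.1]{Lev05}.

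\subsection{Generalised Baumslag--Solitar groups}
\label{sec:GBSbackground}

A \emph{GBS group} is a finitely generated group $V$ with a minimal action on a tree $T$ in which all stabilisers are infinite cyclic. We call $T$ a \emph{GBS tree}; it is locally finite. The \emph{label} of an end of an edge of $T/V$ is the index of the edge group in the vertex group. See \cite[Section 2]{Lev07} for the facts below.

The solvable GBS groups are $\Z$ and the groups $\BS(1,n)$. All their McCool groups are of type $\Finf$. Indeed, the proper McCool subgroups of $\Out(\Z^2)=\GL_2(\Z)$ are virtually cyclic, and in every other case $\Out(V)$ is finitely generated and virtually abelian.

A non-solvable GBS group contains a free group of rank 2. If $V$ is not virtually abelian, then a non-trivial element fixes a point of $T$ exactly when it generates a commensurated subgroup. So the \emph{elliptic} and \emph{hyperbolic} elements of $V$ do not depend on $T$. Any two GBS trees are equivariantly quasi-isometric, and we identify their spaces of ends.

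Fix a non-trivial elliptic element $a_0$. For elliptic $a$, put $\lambda(a)=p/q$, where $a^q=a_0^p$. A subgroup consisting of elliptic elements is locally cyclic, and $\lambda$ embeds it in $\Q$. For an edge or vertex $x$ of a GBS tree we write $L_x=\lambda(V_x)$. An automorphism $\alpha$ multiplies $\lambda$ by a constant $s(\alpha)\in\Q^\times$. The \emph{modular homomorphism} is $\Delta(g)=s(\Ad(g))$, so that $L_{gx}=\Delta(g)L_x$.

Let $\Q_\Delta$ be $\Q$ with $V$ acting through $\Delta$. The group $\Aut(V)$ acts on the finite dimensional space of cocycles $Z^1(V;\Q_\Delta)$ by
\[
(\alpha^*z)(g)=s(\alpha)^{-1}z(\alpha(g)),
\]
and inner automorphisms act trivially on $H^1(V;\Q_\Delta)$. There is a cocycle $z_0$ equal to $\lambda$ on elliptic elements, obtained by sending the stable letters of a graph of groups presentation to $0$.

\begin{lem}
\label{lem:GBSsplit}
Let $S$ be a splitting of a non-solvable GBS group $V$, with virtually polycyclic edge stabilisers. Then $S$ is irreducible, each elliptic element of $V$ fixes a point of $S$, and each edge of $S$ is fixed by a non-trivial elliptic element. In particular, every splitting of $V$ over cyclic groups is universally elliptic among such splittings.
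\end{lem}

\begin{proof}
The stabiliser of an end or line of $S$ has no free subgroup of rank 2, so $S$ is irreducible. If $a_0$ had an axis in $S$, this axis would be invariant. So $a_0$ fixes a point. The union of the fixed subtrees of its non-trivial powers is an invariant subtree, and is therefore $S$.
\end{proof}

\subsection{The structure of one-relator groups}

\begin{defn}
A GBS group has a \emph{canonical hierarchy} of length $0$. A finitely generated torsion-free group has a canonical hierarchy of length at most $n+1$ if it has a canonical acylindrical splitting in which:
\begin{itemize}
\item each vertex stabiliser has a canonical hierarchy of length at most $n$;
\item each edge stabiliser is infinite cyclic or virtually $\Z^2$, and contains an infinite cyclic subgroup whose commensurability class is preserved by all automorphisms fixing the edge.
\end{itemize}
\end{defn}

\begin{thm}[Kharlampovich--Miasnikov \cite{KM}]
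\label{thm:KM}
A torsion-free one-relator group $G$ is hyperbolic relative to a finite family of finitely generated subgroups (possibly empty, or equal to $\{G\}$) whose conjugacy classes are permuted by $\Aut(G)$. Each member of the family lies in a non-free two-generator subgroup of $G$, and has a canonical hierarchy.
\end{thm}

The relative hyperbolicity and the two-generator subgroup are in \cite[Section 1]{KM}; see also \cite{RH}. The hierarchy is given by Theorems 2.1, 3.1 and 4.1, Proposition 4.1 and Section 5 of \cite{KM}. Acylindricity is Lemma 3.2 there, together with the proof of Theorem 4.1. An edge with non-cyclic stabiliser arises only in Theorem 3.1, where one of its endpoints is by definition the required commensurability class.

We also use that torsion-free one-relator groups are locally indicable \cite{Howie}, and that one-relator groups with torsion are hyperbolic, by Newman's spelling theorem \cite{LS}.

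\section{Automorphisms which preserve a tree}

\subsection{A single tree}

We describe $\MC^T(G;\cH)$ without assuming that $\cH$ is elliptic. It is convenient to work with groupoids, whose automorphisms will always fix every object.

\begin{lem}
\label{lem:groupoid}
Let $\Pi$ be a connected groupoid with finitely many objects and vertex group $W$, and let $\cL$ be a family of subgroups of $W$. Let $\Sigma$ be a subgroupoid containing every object, and let $K_1,\dots,K_r\leq W$ be the vertex groups of its components. Let $B$ be the group of automorphisms of $\Pi$ which fix $\Sigma$ pointwise and induce an element of $\MC(W;\cL)$. Then there is an exact sequence
\[
1\to \Big(\prod_j C_W(K_j)\Big)\Big/Z(W)\to B\to \MC(W;\cL\cup\{K_1,\dots,K_r\})\to 1.
\]
\end{lem}

\begin{proof}
An automorphism which is trivial in $\Out(W)$ sends each arrow $\gamma$ from $p$ to $q$ to $n_p^{-1}\gamma n_q$. The loops $n_p$ are unique up to a common central element. It fixes $\Sigma$ exactly when, on the $j$th component, the $n_p$ are obtained by transporting one element of $C_W(K_j)$ along $\Sigma$. This identifies the kernel.

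Any element of the McCool group is induced by some automorphism of $\Pi$. We can compose this with one of the above form so that it fixes each $K_j$ and a spanning tree in each component of $\Sigma$. It then fixes $\Sigma$.
\end{proof}

\begin{prop}
\label{prop:tree}
Let $T$ be an irreducible splitting of a finitely generated group $G$, with virtually polycyclic edge stabilisers. Suppose that for each edge $e$, the elements of $\Aut^T(G)$ fixing $e$ induce a virtually polycyclic subgroup of $\Out(G_e)$. Then for each vertex $v$ of $T/G$ there are finite families $\cK_v$ and $\cL_v$ of finitely generated subgroups of $G_v$ with the following properties.
\begin{enumerate}
\item If all the groups $\MC(G_v;\cK_v\cup\cL_v)$, $Z(G_v)$, and $C_{G_v}(K)$ for $K\in\cK_v$, are of type $\Finf$, then so is $\MC^T(G;\cH)$.
\item The family $\cL_v$ represents the conjugates of members of $\cH$ whose only fixed point is $v$. If $T$ is relative to $\cH$, then $\cK_v$ represents the incident edge stabilisers.
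\item If $K\in\cK_v$ is a proper subgroup of $G_v$, then $G$ splits over $K$ relative to $\cH$. If $G_v$ splits over $C$ relative to $\cK_v\cup\cL_v$, then $G$ splits over $C$ relative to $\cH$.
\end{enumerate}
\end{prop}

\begin{proof}
Define $\cL_v$ by (2). Choose an edge $e_p$ in each orbit $p$ of unoriented edges. Let $\Pi$ be the groupoid whose objects are these orbits, and whose arrows from $p$ to $q$ are the elements of $G$.

For each orbit $v$ of vertices we define a groupoid $\Pi_v$. Its objects are the pairs $(p,x)$, where $x$ is an endpoint of $e_p$ in the orbit $v$. Its arrows from $(p,x)$ to $(q,y)$ are the elements $g$ with $gy=x$. By Bass--Serre theory, $\Pi$ is obtained from the disjoint union of the $\Pi_v$ by identifying, for each $p$, the two objects over $p$ and the two copies of $G_{e_p}$.

\emph{Automorphisms which are inner on edge groups.}
Let $B_v$ be the group of automorphisms of $\Pi_v$ which fix the edge groups pointwise and induce an element of $\MC(G_v;\cL_v)$. Then $B=\prod_v B_v$ acts faithfully on $\Pi$, and so maps to $\Out(G)$. Given $\beta\in B$ and an object $p$, the rule
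\[
\beta_p(ge_q)=\beta(g)e_q,\qquad g \text{ an arrow from } p \text{ to } q,
\]
defines an automorphism of $T$. It is equivariant with respect to the restriction of $\beta$ to the loops at $p$.

The image of $B$ consists of those elements of $\Out^T(G)$ which act trivially on $T/G$, are trivial in every $\Out(G_e)$, and act by conjugation on every elliptic member of $\cH$. To see this, take such an $\alpha$ and choose $g_p$ so that $\Ad(g_p)^{-1}\alpha$ fixes $e_p$ and is the identity on $G_{e_p}$. Then $\beta(g)=g_p^{-1}\alpha(g)g_q$ preserves each $\Pi_v$. A member of $\cH$ which fixes an edge imposes no further condition. If it fixes only a vertex, then any automorphism which is the identity on it fixes that vertex, and this gives the condition involving $\cL_v$.

If $\beta$ is trivial in $\Out(G)$, then $\beta(g)=n_p^{-1}gn_q$ for some elements $n_p$. By uniqueness, $\beta_p$ is the action of $n_p^{-1}$. Hence $n_p$ fixes $e_p$, and so lies in $Z(G_{e_p})$. Thus $B\to\Out(G)$ has finitely generated abelian kernel.

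\emph{The non-elliptic subgroups.}
For each non-elliptic $H\in\cH$, let $T_H$ be its minimal subtree. Choose representatives $f$ for the finitely many $H$-orbits of edges of $T_H$, and write $f=u_fe_{p(f)}$. Let $M$ be the set of pairs $(\nu,\beta)$, with $\beta\in B$ and $\nu=(\nu_f)$ a tuple of elements of $G$, such that
\begin{equation}
\label{eq:nu}
\beta(u_f^{-1}hu_{f'})=\nu_f^{-1}\,(u_f^{-1}hu_{f'})\,\nu_{f'}
\end{equation}
for all non-elliptic $H$, all $h\in H$, and all representatives $f,f'$ in $T_H$. Here $u_f^{-1}hu_{f'}$ is an arrow from $p(f)$ to $p(f')$. This is a group under $(\nu,\beta)(\nu',\beta')=(\nu\beta(\nu'),\beta\beta')$.

A tuple $\nu$ satisfying \eqref{eq:nu} exists precisely when $\beta$ acts by conjugation on each non-elliptic $H$. So the image of $M$ in $\Out(G)$ is the kernel of a map from a finite index subgroup of $\MC^T(G;\cH)$ to a virtually polycyclic group. The pairs with $\beta=1$ form a copy of $\prod_H C_G(H)$. Each factor preserves an axis, so is virtually polycyclic. Hence $M\to\Out(G)$ has virtually polycyclic kernel, and for (1) it is enough to show that $M$ is of type $\Finf$.

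By \eqref{eq:nu}, the automorphism $\sigma_H=u_f\nu_f\beta_{p(f)}u_f^{-1}$ of $T$ is independent of the representative $f$ in $T_H$, and commutes with $H$. It depends homomorphically on $(\nu,\beta)$. If $T_H$ is a line, then $\sigma_H$ translates it. Otherwise $T_H$ contains two distinct axes. Since $\sigma_H$ preserves every oriented axis of $H$, it then fixes $T_H$ pointwise.

So the subgroup $M_1\leq M$ on which every $\sigma_H$ fixes $T_H$ is normal, with finitely generated abelian quotient. It is defined by the conditions $\nu_f\in G_{e_{p(f)}}$. As $B$ fixes the edge groups, $(\nu,\beta)\mapsto\nu$ is a homomorphism from $M_1$ to a virtually polycyclic group. Let $M_2$ be its kernel.

Let $\Sigma_v\leq\Pi_v$ be generated by the edge groups and by the arrows $u_f^{-1}hu_{f'}$ for which $f$ and $hf'$ have a common vertex in the orbit $v$. It is finitely generated, because $T_H/H$ is finite and has finitely generated vertex groups. Let $\cK_v$ consist of the vertex groups of the components of $\Sigma_v$; this gives (2). Since $T_H$ is connected, every arrow in \eqref{eq:nu} is a product of arrows from the $\Sigma_v$. Therefore $M_2$ is the product, over $v$, of the pointwise stabilisers of $\Sigma_v$ in $B_v$. Now Lemma~\ref{lem:groupoid} gives (1).

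\emph{Splittings.}
Call two edges $ge_p$ and $g'e_q$ at a vertex $x$ in the orbit $v$ equivalent if $g^{-1}g'\in\Sigma_v$. The stabilisers in $G_x$ of the classes are the conjugates of the members of $\cK_v$. All edges at $x$ of a translate of some $T_H$ are equivalent.

At each vertex with more than one class, replace the vertex by a star with a leaf for each class, and attach the old edges to the corresponding leaves. The new tree is minimal. Collapsing the old edges gives a tree relative to $\cH$, whose edge stabilisers are the conjugates of those $K\in\cK_v$ different from $G_v$. A splitting of $G_v$ relative to $\cK_v\cup\cL_v$ can be used to refine this tree at the centre of the star. This proves (3).
\end{proof}

\subsection{A deformation space}

\begin{prop}
\label{prop:deformation}
Let $S$ and $\cD$ be as in Theorem~\ref{thm:spine}, with $S$ relative to $\cH$ and $\cD$ invariant under $\MC(G;\cH)$. Suppose that:
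\begin{enumerate}
\item the vertex stabilisers of trees in the spine lie in finitely many conjugacy classes;
\item if $W$ is one of these and $E$ is an edge stabiliser of $S$, then the embeddings $E\to W$ given by conjugation in $G$ lie in finitely many $W$-conjugacy classes;
\item $\MC^T(G;\cH)$ is of type $\Finf$ for each tree $T$ in the spine.
\end{enumerate}
Then $\MC(G;\cH)$ is of type $\Finf$.
\end{prop}

\begin{proof}
For a tree in the spine, identify its vertex and edge groups, by conjugation in $G$, with members of a fixed finite list. By (1) and (2), only finitely many graphs of groups arise, if we consider the edge maps up to conjugation in their targets. Two trees with the same graph of groups differ by an automorphism of $G$ which acts by conjugation on each vertex stabiliser. Such an automorphism lies in $\MC(G;\cH)$.

A tree has finitely many collapses, so $\MC(G;\cH)$ acts cocompactly on the spine. The stabiliser of a simplex has finite index in that of its largest tree, and is of type $\Finf$ by (3).
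\end{proof}

\section{Generalised Baumslag--Solitar groups}

\subsection{Strategy}

In this section $V$ is a non-solvable GBS group. We prove Theorem~\ref{thm:mccool} for $V$ in four steps.
\begin{itemize}
\item Bound the edge stabilisers along an axis, in any family of trees where a filling set stays short.
\item Use this bound to apply the Rips machine, which deals with the rigid case.
\item Allow splittings over virtually $\Z^2$ subgroups, using a tree of cylinders.
\item Allow cyclic splittings, using the spine of a deformation space.
\end{itemize}

\subsection{Filling sets}

\begin{defn}
A finite set $W\subset V$ \emph{fills} if $V$ has no splitting over cyclic groups in which every element of $W$ is elliptic.
\end{defn}

By Lemma~\ref{lem:GBSsplit}, we may discard the elliptic elements of a filling set. A \emph{$W$-line} in a GBS tree is the axis of a conjugate of an element of $W$. A \emph{half-space} is the set of ends on one side of an edge. The next lemma is a version of Whitehead's cut vertex lemma; compare Papin \cite{Papin}.

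\begin{lem}
\label{lem:tight}
If $W$ fills, there is a GBS tree $T$ with the following property. Whenever a half-space is partitioned into two non-empty clopen sets, some $W$-line has an end in each.
\end{lem}

\begin{proof}
For a vertex $v$ of a GBS tree, let $\Wh(v)$ be the finite graph whose vertices are the edges at $v$, two being joined if they lie on a common $W$-line. Every edge of the tree lies on a $W$-line, since otherwise collapsing the other orbits would make $W$ elliptic. Also $\Wh(v)$ is connected. If not, we could blow up $v$ to a star with a leaf for each component, creating edges which lie on no $W$-line.

Choose $T$ so that $\sum_{w\in W}l_T(w)$ is least. This sum bounds the number of orbits of edges, and among such trees we take one with the most orbits. Among these we take one where the product of the labels is least. We claim that no $\Wh(v)$ has a cut vertex.

Suppose $x$ is a cut vertex, and let $X$ be its $V_v$-orbit. Group the blocks of $\Wh(v)$ into \emph{pieces}, putting two blocks in the same piece if they share a vertex outside $X$. The incidence graph of the pieces and the members of $X$ is a finite tree $J$. Replace $v$ by $J$, equivariantly. Attach each edge in $X$ to its own vertex of $J$, and each other edge at $v$ to the unique piece containing it. The edges in the orbit of $x$ now form disjoint stars, which we collapse.

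The result is a GBS tree $T'$. Wherever a $W$-line crossed a translate of $x$, it now crosses exactly one new edge. So translation lengths of elements of $W$ are unchanged, and every edge still lies on a $W$-line. By the choice of $T$, the group $V_v$ is transitive on the edges of $J$. Hence $J$ is a star with centre $x$ and $d\geq2$ leaves, and $V_v$ fixes the edge $x$.

If $x$ did not project to a loop, then collapsing its orbit in $T$ would give a GBS tree with smaller total length. So $x$ projects to a loop with a label $1$. The tree $T'$ has the same quotient graph as $T$, and the same labels on this loop, but every other label at $v$ is divided by $d$. There is such a label, since $V$ is not solvable. This contradicts the choice of $T$, and proves the claim.

Now partition a half-space into two non-empty clopen sets. By compactness it contains a half-space, lying beyond an edge $f$ with terminal vertex $v$, which meets both sets while each half-space immediately beyond $v$ meets only one. As $\Wh(v)-f$ is connected, some $W$-line joins two of these which lie in different sets.
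\end{proof}

\begin{prop}
\label{prop:levels}
Let $W$ fill, and let $T$ be as in Lemma~\ref{lem:tight}. Let $A\leq\Aut(V)$, and suppose that $l_T(\alpha(w))\leq m$ for all $\alpha\in A$ and $w\in W$. Then for each hyperbolic $g\in\ker\Delta$ there is a cyclic group $L(g)\leq\Q$ which contains $L_{e'}$ for every $\alpha\in A$ and every edge $e'$ on the axis of $g$ in $T_\alpha$.
\end{prop}

\begin{proof}
Let $P$ be the product of the labels of $T$. Let $e'$ be an edge of $T_\alpha$ with stabiliser $K$, and let $U$ be one of its half-spaces. Say that $e'$ \emph{crosses} an edge $e$ of $T$ if each half-space of $e$ meets both $U$ and its complement. We first show that
\begin{equation}
\label{eq:cross}
P^mL_{e'}\leq L_e\quad\text{whenever $e'$ crosses $e$.}
\end{equation}

The group $K$ fixes a vertex of $T$. Let $O$ be the half-space of $e$ facing away from that vertex. Each $k\in K$ either fixes $e$ or has $kO\cap O=\emptyset$. By Lemma~\ref{lem:tight}, some conjugate $w$ of an element of $W$ has one end in $O\cap U$ and the other in $O-U$. So its axis in $T_\alpha$ contains $e'$, and both of its ends lie in $O$.

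Fix a prime $p$, and write $v_p(q\Z)$ for the $p$-adic valuation of $q$. Replacing $w$ by its inverse if necessary, assume that $v_p(\Delta(w))\leq0$. Let $e'=f_0,f_1,\dots$ be the edges of the ray in $T_\alpha$ towards the attracting end of $w$. The numbers $v_p(L_{f_i})$ change by at most $v_p(P)$ at each step. They do not increase when we translate by $w$, which takes at most $m$ steps. Hence
\[
v_p(L_{f_i})\leq v_p(L_{e'})+m\,v_p(P)\quad\text{for all } i.
\]

The stabiliser $K_i$ of $f_i$ in $K$ has $\lambda(K_i)=L_{f_0}\cap\dots\cap L_{f_i}$, since $\lambda$ is injective on each vertex stabiliser. So $v_p([K:K_i])\leq m\,v_p(P)$. For large $i$, the half-space beyond $f_i$ lies in $O$. It is preserved by $K_i$, and so $K_i$ fixes $e$. Thus $v_p([K:K\cap V_e])\leq m\,v_p(P)$. This holds for every prime, which proves \eqref{eq:cross}.

Now suppose $e'$ lies on the axis of $g$ in $T_\alpha$, so that $U$ contains exactly one end of $g$. Let $E$ be the set of edges of $T$ which meet the axis of $g$. Since $T$ is locally finite and $\Delta(g)=1$, there are only finitely many groups $L_e$ with $e\in E$. If $e'$ crosses an edge in $E$, we apply \eqref{eq:cross}.

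Suppose it does not, and call a set of ends \emph{pure} if it lies in $U$ or in its complement. Each edge in $E$ has a pure half-space. For an edge off the axis, this must be the one facing away from the axis. The edges of the axis have a pure forward half-space far in the positive direction, and a pure backward half-space far in the negative direction. So at some vertex of the axis all outgoing half-spaces are pure, and $U$ is a union of them.

There are finitely many $\langle g\rangle$-orbits of such sets $U$. The stabiliser of each permutes the finitely many maximal half-spaces it contains, so fixes a point of $T$ and is cyclic. These stabilisers contribute finitely many further cyclic subgroups of $\Q$. We take $L(g)$ to be the sum of these and of the groups $P^{-m}L_e$ for $e\in E$.
\end{proof}

The following consequence will be needed in Section~\ref{sec:infinite}. A \emph{lattice} in a rational vector space is a finitely generated subgroup which spans it.

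\begin{cor}
\label{cor:lattice}
In the situation of Proposition~\ref{prop:levels}, suppose $\Delta$ is non-trivial. Then $A$ preserves a lattice in $H^1(V;\Q_\Delta)$.
\end{cor}

\begin{proof}
The abelian group $\Delta(V)$ acts non-trivially on $\Q$, so $H^1(\Delta(V);\Q)=0$. Hence $H^1(V;\Q_\Delta)$ embeds in $\Hom(\ker\Delta,\Q)$, and a class is determined by its values on a fixed finite subset of $\ker\Delta$. It is enough to show, for each cocycle $z$ and each $g\in\ker\Delta$, that the numbers $(\alpha^*z)(g)$ lie in one cyclic group. The orbits of a basis will then generate a lattice.

On elliptic elements $z$ is a multiple of $\lambda$, so for elliptic $g$ these numbers are constant.

Let $h\in\ker\Delta$ be hyperbolic, and let $y_0,\dots,y_k=hy_0$ be consecutive vertices of its axis in $T$. Fix a vertex $x$, and choose $g_i\in V$ with $g_ix$ uniformly close to $y_i$ and $g_k=hg_0$. Then
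\[
z(h)=z(g_k)-z(g_0)=\sum_i\Delta(g_{i-1})\,z(g_{i-1}^{-1}g_i).
\]
The elements $g_{i-1}^{-1}g_i$ lie in a fixed finite union of cosets of $V_x$, on which $z$ takes values in a cyclic group. So there is an integer $N$, independent of $h$, with $Nz(h)\in\sum_fL_f$, the sum being over the edges of the axis of $h$. Taking $h=\alpha(g)$ and dividing by $s(\alpha)$ gives $N(\alpha^*z)(g)\in L(g)$.
\end{proof}

\subsection{The rigid case}

Let $\cA$ be the family of virtually polycyclic subgroups of $V$. As $V$ has cohomological dimension 2, these are cyclic or virtually $\Z^2$.

\begin{prop}
\label{prop:rigid}
If $V$ has no splitting over groups in $\cA$ relative to $\cH$, then $\MC(V;\cH)$ is of type $\Finf$.
\end{prop}

\begin{proof}
The generators of the members of $\cH$, together with the pairwise products within each member, form a filling set $W$. Let $T$ be as in Lemma~\ref{lem:tight}. Proposition~\ref{prop:levels} applies to the preimage $A$ of $\MC(V;\cH)$ in $\Aut(V)$. We will show that there are only finitely many trees $T_\alpha$ with $\alpha\in A$. Then $\MC^T(V;\cH)$ has finite index, and it is of type $\Finf$ by Proposition~\ref{prop:tree}, as the vertex groups are cyclic.

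Suppose that $T_n=T_{\alpha_n}$ are pairwise distinct. Following Paulin \cite{Paulin}, choose base points minimising the largest displacement $D_n$ of a fixed finite generating set. We may assume that $D_n$ is bounded or tends to infinity. In the second case, rescale $T_n$ by $1/D_n$. Take an ultralimit.

The limit action has no fixed point. This follows from the choice of base points in the unbounded case, and holds in the bounded case because point stabilisers are then locally cyclic. Let $Y$ be the minimal subtree.

If finitely many elements fix an arc of $Y$, then for almost every $n$ they act as short translations on an approximating segment in $T_n$. So their commutators, and those among them which are elliptic elements of $V$, fix a common edge of that segment. In particular, arc stabilisers are metabelian. As $V$ is not solvable, $Y$ is irreducible. The normal subgroup $\ker\Delta$ contains $[V,V]$, so it has an axis in $Y$, and $Y$ is the union of its countably many axes. Hence every arc has a subarc in one of these axes.

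Let $I$ be an arc in the axis of $g\in\ker\Delta$, and let $N$ be the union of the stabilisers of a decreasing sequence of subarcs of $I$. By the previous paragraph, any finite set of elliptic elements of $N$ fixes an edge on the axis of $g$ in some $T_n$. So the elliptic elements of $N$ form a subgroup $N_0$ containing $[N,N]$, and Proposition~\ref{prop:levels} gives $\lambda(N_0)\leq L(g)$. Thus $N_0$ is cyclic.

If $N\neq N_0$, then $N_0$ fixes the minimal $N$-invariant subtree of $T$. The abelian group $N/N_0$ acts freely on this subtree, so is cyclic. In either case $N$ is polycyclic. It follows that all arc stabilisers are polycyclic. Also, as $N$ is finitely generated, every increasing chain of stabilisers of subarcs of $I$ terminates. So the action on $Y$ is stable.

Suppose $D_n\to\infty$. Then the members of $\cH$ are elliptic in $Y$. By \cite[Theorems 9.5 and 9.6]{BF}, a finitely presented group with a stable irreducible action on an $\R$-tree splits, relative to any finite family of finitely generated elliptic subgroups, over an extension of a group fixing an arc by a virtually cyclic group. This gives a splitting over a group in $\cA$, which is a contradiction.

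Suppose $D_n$ is bounded. Then $Y$ is a locally finite simplicial tree, with finite quotient and cyclic stabilisers. Choose an approximating sequence for one vertex in each orbit. For almost every $n$, this defines an equivariant simplicial map $Y\to T_n$ which is locally injective, because only finitely many conditions need to be checked. By minimality it is an isomorphism, contradicting the choice of the $T_n$.
\end{proof}

\subsection{The general case}

\begin{prop}
\label{prop:filling}
If $V$ has no splitting over cyclic groups relative to $\cH$, then $\MC(V;\cH)$ is of type $\Finf$.
\end{prop}

\begin{proof}
Take a JSJ tree over $\cA$ relative to $\cH$. Its edge stabilisers are virtually $\Z^2$. Each preserves a unique line in a GBS tree, and its commensurator is the stabiliser of that line, which is again virtually $\Z^2$. If the JSJ tree is not a point, let $T_c$ be its tree of cylinders. This is a splitting relative to $\cH$, and is invariant under $\MC(V;\cH)$. Its edges and cylinder vertices have virtually $\Z^2$ stabilisers.

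An automorphism fixing an edge preserves the commensurability class of the elliptic elements in its stabiliser, so Proposition~\ref{prop:tree} applies. Centralisers of edge groups are virtually $\Z^2$ or cyclic. So we need only consider $\MC(R;\cK)$, where $R$ is a vertex stabiliser of $T_c$ and $\cK=\cK_v\cup\cL_v$. If the JSJ tree is a point, we take $(R,\cK)=(V,\cH)$.

The group $R$ is a GBS group, and we may assume it is not solvable. If it is rigid, it has no splitting over $\cA$ relative to $\cK$, and Proposition~\ref{prop:rigid} applies. By Theorem~\ref{thm:QH}, we may therefore assume that $R$ is QH, with fibre $F$ and orbifold group $O=R/F$.

Since $O$ has no commensurated infinite cyclic subgroup, $F$ is infinite cyclic and elliptic. It is characteristic, and $\Delta(R)\leq\{\pm1\}$. The image of each member of $\cK$ is finite or lies in a boundary subgroup. Each boundary subgroup contains such an image with finite index, up to conjugacy. Otherwise an essential arc would split $R$ over a cyclic group relative to $\cK$ \cite[Section 5.1]{GL17}.

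So $\MC(R;\cK)$ maps to the mapping class group of the orbifold. A finite index subgroup of the kernel consists of automorphisms given by cocycles $O\to F$, so the kernel is finitely generated and virtually abelian. It remains to show that the image has finite index.

The cocycle $z_0$ gives a homomorphism $R\to\Q\rtimes\{\pm1\}$ which is injective on $F$. Its image $D$ is virtually cyclic, and $R$ embeds with finite index in $O\times D$. Let the boundary-preserving automorphisms of $O$ act on the first factor. A finite index subgroup of them preserves $R$, and acts by conjugation on each boundary subgroup and each finite subgroup of $O$. This subgroup acts on each $K\in\cK$ by conjugation by elements of $O\times D$. So the orbit of the inclusion $K\to R$ meets finitely many $R$-conjugacy classes, and a further finite index subgroup maps into $\MC(R;\cK)$.
\end{proof}

\begin{lem}
\label{lem:dickson}
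Let $c\neq1$ be an elliptic element of $V$, with $\langle c\rangle$ not ascending. Then each vertex stabiliser of a GBS tree contains only finitely many conjugates of $c$, and $C_V(c)$ is a GBS group.
\end{lem}

\begin{proof}
Let $\langle a\rangle$ be a vertex stabiliser. Since $\Delta(V)$ is finitely generated, the integers $k$ with $a^k$ conjugate to $c$ involve only finitely many primes. If there were infinitely many such $k$, then by Dickson's lemma one would properly divide another, and $\langle c\rangle$ would be ascending.

A vertex $gv$ is fixed by $c$ when $g^{-1}cg\in V_v$. So $C_V(c)$ acts on the fixed subtree of $c$ with finitely many orbits, and it has infinite cyclic stabilisers.
\end{proof}

We now name the property which will be carried up the hierarchy.

\begin{defn}
Let $G$ be hyperbolic, or finitely presented of cohomological dimension at most 2. We call $G$ \emph{good} if:
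\begin{enumerate}[(a)]
\item $C_G(K)$ is of type $\Finf$ for each finitely generated subgroup $K$ which is not an ascending cyclic subgroup;
\item $\MC(G;\cH)$ is of type $\Finf$ whenever $G$ does not split over an ascending cyclic subgroup relative to $\cH$.
\end{enumerate}
\end{defn}

\begin{thm}
\label{thm:GBS}
Every GBS group is good.
\end{thm}

\begin{proof}
For solvable groups, (b) was noted in Subsection~\ref{sec:GBSbackground}, and the centralisers in (a) are the whole group or are finitely generated abelian. So let $V$ be non-solvable. The centraliser of a subgroup containing a hyperbolic element preserves a line, and is virtually polycyclic. Any other finitely generated subgroup is cyclic and elliptic, so (a) follows from Lemma~\ref{lem:dickson}.

For (b), let $S$ be a JSJ tree over cyclic groups relative to $\cH$. If $S$ is a point, use Lemma~\ref{lem:GBSsplit} and Proposition~\ref{prop:filling}. Otherwise its edge stabilisers are not ascending, and we check the hypotheses of Proposition~\ref{prop:deformation}.

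A non-cyclic vertex stabiliser of a tree in the spine fixes no edge of that tree or of $S$, so it is a vertex stabiliser of $S$. A cyclic one contains an edge stabiliser of $S$, so it is conjugate into a vertex group of a fixed GBS tree. By Lemma~\ref{lem:dickson}, there are finitely many possibilities for it there. This gives (1). Each of these stabilisers acts cocompactly on a subtree of the GBS tree, so the same lemma gives (2).

Finally, let $T$ be a tree in the spine. By Lemma~\ref{lem:GBSsplit} and the definition of a JSJ tree, its vertex stabilisers $V_v$ are rigid. So $V_v$ has no cyclic splitting relative to $\cK_v\cup\cL_v$. The corresponding McCool group is of type $\Finf$, either because $V_v$ is solvable or by Proposition~\ref{prop:filling}. Centralisers of edge groups in $V_v$ are of type $\Finf$ by (a). Proposition~\ref{prop:tree} now gives (3).
\end{proof}

\section{Finiteness for one-relator groups}

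\subsection{Climbing the hierarchy}

\begin{prop}
\label{prop:hierarchy}
A group $G$ of cohomological dimension at most 2 which has a canonical hierarchy is good.
\end{prop}

\begin{proof}
We induct on the length, starting from Theorem~\ref{thm:GBS}. Let $T$ be the canonical acylindrical splitting, whose vertex stabilisers are good. Then $G$ is finitely presented.

Let $K\neq1$ be finitely generated. If $K$ is not elliptic, its centraliser is cyclic. If it is elliptic, its fixed subtree is bounded, and so $C_G(K)=C_{G_v}(K)$ for some vertex $v$ fixed by $K$. This proves (a).

Suppose $G$ has no splitting over an ascending subgroup relative to $\cH$. A subgroup which is ascending in $G_v$ is ascending in $G$, and is proper in $G_v$. So by Proposition~\ref{prop:tree}(3), no member of $\cK_v$ is ascending in $G_v$, and $G_v$ has no splitting over an ascending subgroup relative to $\cK_v\cup\cL_v$. As $G_v$ is good and $T$ is canonical, Proposition~\ref{prop:tree}(1) proves (b).
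\end{proof}

\subsection{Relative hyperbolicity}

\begin{prop}
\label{prop:relhyp}
Every one-relator group $G$ is good.
\end{prop}

\begin{proof}
Let $\cP$ be the family from Theorem~\ref{thm:KM}, or the empty family if $G$ has torsion. Its members are good, by Proposition~\ref{prop:hierarchy}. Centralisers in hyperbolic groups are quasiconvex. In the torsion-free case, the centraliser of a non-trivial subgroup is cyclic, or is its centraliser in a peripheral subgroup containing it. This gives (a).

For (b), suppose first that $G$ is one-ended relative to $\cP\cup\cH$, and apply Theorem~\ref{thm:GL}. The group $M$ has finite index in $\MC(G;\cH)$, because the peripheral classes are permuted. No $P_j$ splits over an ascending subgroup relative to $\cK_j$, since $G$ would then do so relative to $\cH$. Hence each $\MC(P_j;\cK_j)$ is of type $\Finf$.

No edge stabiliser of $T_{can}$ is ascending, so its centraliser in a parabolic vertex group is of type $\Finf$. At any other vertex, its centraliser is virtually cyclic or is its own centre. Centres are finitely generated, so $\mathcal T$ is of type $\Finf$, and therefore so is $\MC(G;\cH)$.

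In general, take the JSJ deformation space over finite groups relative to $\cP\cup\cH$. It is invariant under $\MC(G;\cH)$. It is irreducible unless $G$ is virtually cyclic, in which case $\Out(G)$ is finite. Conditions (1) and (2) of Proposition~\ref{prop:deformation} hold, because the infinite vertex stabilisers do not depend on the tree, and because they and $G$ have finitely many conjugacy classes of finite subgroups.

To check (3) we use Proposition~\ref{prop:tree}. Centralisers of edge groups in vertex groups are of type $\Finf$. An infinite vertex stabiliser $G_v$ is hyperbolic relative to the peripheral subgroups it contains, and is one-ended relative to these and $\cK_v\cup\cL_v$. It has no splitting over an ascending subgroup relative to $\cK_v\cup\cL_v$. Elements of $\MC(G_v;\cK_v\cup\cL_v)$ extend to $G$, so they permute its peripheral classes. The argument of the one-ended case therefore applies to $G_v$.
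\end{proof}

Theorem~\ref{thm:GBS} and Proposition~\ref{prop:relhyp} together prove the second theorem of the introduction.

\mccoolthm*

\section{Infinite generation}
\label{sec:infinite}

\subsection{Strategy}

In this section $G$ is a one-ended, non-solvable one-relator group and $C$ is an ascending cyclic subgroup. Such a group is not hyperbolic, so it is torsion-free. We write $V$ for the commensurator of $C$ in $G$, and $\Lambda$ for the group of automorphisms of $G$ preserving the commensurability class of $C$. The plan is as follows.
\begin{itemize}
\item Show that $V$ is a GBS group, and restrict the splittings of $V$ which extend to $G$.
\item Find subgroups of $V$ which stay short under $\Lambda$, and which control whether a splitting extends.
\item Deduce from Corollary~\ref{cor:lattice} that $\Lambda$ preserves a lattice in $H^1(V;\Q_\Delta)$.
\item When $G$ splits over $C$, use twists by roots of $C$ to produce cocycles with unbounded denominators.
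\end{itemize}

\subsection{The commensurator}

\begin{lem}
\label{lem:chain}
There are subgroups $D_0\geq D_1\geq\dots\geq D_n=V$, where $D_0$ is a peripheral subgroup from Theorem~\ref{thm:KM}, and $D_{i+1}$ is the stabiliser of the unique vertex fixed by $V$ in the canonical splitting of $D_i$. Moreover $V$ is a GBS group.
\end{lem}

\begin{proof}
An ascending subgroup cannot be loxodromic, so $C$ lies in a peripheral subgroup $D_0$. By malnormality, $V\leq D_0$.

An ascending subgroup is elliptic in every tree. In an acylindrical tree, the union of the fixed subtrees of the non-trivial subgroups of $C$ is bounded and $V$-invariant, so $V$ fixes a vertex. This vertex is unique, since $V$ contains $\BS(1,k)$ with $|k|\geq2$ and so fixes no edge. The hierarchy ends in a GBS group $D_n\geq V$. There $C$ is elliptic, hence commensurated, and so $D_n=V$.
\end{proof}

The centre of $G$ lies in that of $V$, which is trivial. We identify $G$ with its group of inner automorphisms.

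For a subgroup $D'\leq D$, say that a $D'$-tree $S$ \emph{extends to $D$} if it is an invariant subtree of a $D$-tree whose set of edges is the disjoint union of the translates $gE(S)$, for $g\in D/D'$. For example, in a $G$-tree with infinite cyclic edge stabilisers, the edges with stabiliser commensurable with $C$ form a $V$-tree (if there are any). We call it the \emph{cylinder} of $C$. It extends to $G$, as one sees by collapsing all edges outside its translates.

The next estimate, and the idea of proving it from the two-generator subgroup, come from \cite[Theorem 21.1]{KM}. We give a proof in the form we need.

\begin{lem}
\label{lem:rank}
Let $S$ be a cocompact $V$-tree, with edge stabilisers commensurable with $C$, which extends to $G$. Let $k$ be the number of vertices of $S/V$ on whose groups $\Delta$ is non-trivial. Then $b_1(S/V)+k\leq1$.
\end{lem}

\begin{proof}
We may assume $S$ has an edge. By Theorem~\ref{thm:KM}, $V$ lies in a non-free two-generator group $P\leq G$. In the extension of $S$, collapse every edge outside the $P$-translates of $S$. We get a $P$-tree whose quotient $\Gamma$ is obtained from $S/V$ by identifying vertices. If a vertex of $\Gamma$ has $j$ preimages, it adds $j-1$ to the first Betti number.

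Call a vertex of $\Gamma$ \emph{special} if $\Delta$ is non-trivial at each of its preimages. Its group is finitely generated and non-trivial, so maps onto $\Z$ by local indicability. Each incident edge group has two distinct powers of its generator conjugate in the vertex group, and so lies in the kernel. Hence $P$ maps onto a free group whose rank is $b_1(\Gamma)$ plus the number of special vertices. This rank is at least $b_1(S/V)+k$. A non-free two-generator group cannot map onto a free group of rank 2, as free groups are Hopfian.
\end{proof}

\subsection{Subgroups which stay short}

In Proposition~\ref{prop:tree} we passed to subgroups of infinite index. That is not allowed when proving infinite generation, so we descend the hierarchy with a more flexible structure.

\begin{defn}
Let $D$ be a normal subgroup of a group $A$. A \emph{pattern} for $(A,D)$ consists of:
\begin{itemize}
\item a graph $X$ on which $A$ acts, with finitely many $D$-orbits of vertices and edges, such that each vertex stabiliser $D_x$ is infinite cyclic or virtually $\Z^2$;
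\item an $A$-invariant set $\cW$ which is a finite union of non-trivial conjugacy classes of $D$.
\end{itemize}
A $D$-tree \emph{respects} the pattern if each element of $\cW$, and the stabiliser in $D$ of each component of $X$, is elliptic.
\end{defn}

\begin{lem}
\label{lem:descent}
Let $(X,\cW)$ be a pattern for $(A,D)$. Suppose $A$ acts on a tree $T$ which is an acylindrical splitting of $D$, with edge stabilisers infinite cyclic or virtually $\Z^2$. Then for each vertex $v$ there is a pattern for $(A_v,D_v)$ such that every $D_v$-tree respecting it extends to a $D$-tree respecting $(X,\cW)$.
\end{lem}

\begin{proof}
For a vertex $x$ of $X$, let $T_x$ be the axis of $D_x$ if $D_x$ is not elliptic. Otherwise let $T_x$ be the vertex or edge at the centre of its fixed subtree. Define $T_w$ for $w\in\cW$ in the same way. For an edge $xy$ of $X$, let $T_{xy}$ be the convex hull of $T_x\cup T_y$. Call all these subtrees \emph{tracks}. Their definition is $A$-equivariant.

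We define a graph $X_v$. Its vertices are the edges of $T$ at $v$, and the vertices $x$ of $X$ with $T_x=\{v\}$. Two are joined if they belong to a common track, where $x$ is said to belong to $T_x$ and to each $T_{xy}$. All but finitely many turns in $T_{xy}$ lie in $T_x$ or $T_y$, and each axis is periodic. So $X_v$ has finitely many $D_v$-orbits of vertices and edges. Together with $\cW_v=\{w\in\cW: T_w=\{v\}\}$, it forms a pattern.

Let $S$ respect this pattern, and choose an equivariant map from $X_v$ to the vertices of $S$ which is constant on components. Refine $T$ at $v$ by $S$, attaching edges according to this map, and collapse the old edges. This extends $S$ to $D$.

Each track $T_x$ or $T_{xy}$, and each track $T_w$ containing an edge, determines a single vertex of the new tree. So we get an equivariant map from $X$ which is constant on components. Each $w\in\cW$ is also elliptic: if $T_w$ is a vertex in the orbit of $v$, this holds because $S$ respects $\cW_v$.
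\end{proof}

Given $A\leq\Lambda$, call $g\in V$ \emph{$A$-bounded} if $\sup_{\alpha\in A}l_T(\alpha(g))<\infty$, for one and hence every GBS tree $T$ of $V$.

\begin{prop}
\label{prop:short}
Suppose $V$ is not solvable. There is a finite index subgroup $A\leq\Lambda$ containing $V$, and an $A$-invariant family $\cK$ of finitely generated subgroups of $V$, such that:
\begin{enumerate}
\item $\cK$ consists of finitely many conjugacy classes;
\item every element of a member of $\cK$ is $A$-bounded;
\item every splitting of $V$ over cyclic groups relative to $\cK$ extends to $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:GL} with $\cH$ empty, and let $A_0$ consist of the automorphisms which preserve $D_0$ and represent elements of $M^1$. We define a pattern for $(A_0,D_0)$ with $X$ empty.

If $D_0$ is a vertex stabiliser of $T_{can}$, let $\cW$ consist of the $D_0$-conjugates of the generators of each incident edge group and of their pairwise products. Otherwise $D_0$ lies in a rigid vertex stabiliser. Being self-normalising, it is then acted on by $A_0$ through inner automorphisms, and we define $\cW$ in the same way from generators of $D_0$. In both cases every $D_0$-tree which has no fixed point and respects the pattern extends to $G$; in the second case there are no such trees.

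Apply Lemma~\ref{lem:descent} along the chain of Lemma~\ref{lem:chain}. We obtain a pattern $(X,\cW)$ for $(A,V)$, where $A=\Lambda\cap A_0$, such that every splitting of $V$ respecting it extends to $G$.

Call a vertex $x$ of $X$ \emph{elliptic} if $V_x$ fixes a point of a GBS tree $T$, and \emph{hyperbolic} otherwise. In the second case, let $V_x^+$ be generated by the hyperbolic elements of $V_x$. It has index at most 2, and acts by translations on a line $T_x$. In the first case, choose a point $T_x$ fixed by $V_x$, equivariantly under $V$. There is a constant $R$ with $d(T_x,T_y)\leq R$ whenever $x$ and $y$ are adjacent.

Let $\cK$ consist of the following groups:
\begin{itemize}
\item $\langle w\rangle$, for $w\in\cW$;
\item $\langle V_x^+,V_y^+\rangle$, for equal or adjacent hyperbolic vertices $x$ and $y$;
\item for each component $X'$ of the subgraph spanned by the elliptic vertices, the group generated by the stabiliser of $X'$ in $V$ and by all $V_y^+$ with $y$ hyperbolic and adjacent to $X'$.
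\end{itemize}
This family is $A$-invariant. Since $X/V$ is finite, its members are finitely generated and (1) holds.

Claim (2) is clear for groups of the first kind. An automorphism $\alpha\in A$ induces an isomorphism between the translation groups of $V_y^+$ and $V^+_{\alpha y}$, and there are finitely many orbits of vertices. So each element of $V_y^+$ is $A$-bounded.

For a group of the third kind, fix a vertex $x$ of $X'$. If $g$ stabilises $X'$, then $\alpha(g)$ moves the point $T_{\alpha x}$ by at most $R\,d_{X'}(x,gx)$. If $y$ is adjacent to $X'$, then the distance from $T_{\alpha x}$ to the line $T_{\alpha y}$ is bounded independently of $\alpha$. So for each generator $g$, and hence for each element $g$ of the group, $\alpha(g)$ moves $T_{\alpha x}$ a bounded distance. For the second kind, argue in the same way with a point of $T_{\alpha x}$ closest to $T_{\alpha y}$.

For (3), let $S$ be a cyclic splitting relative to $\cK$. By Lemma~\ref{lem:GBSsplit}, no $V_y^+$ fixes an edge of $S$, so each fixes a unique vertex. By the choice of $\cK$, this vertex is the same for all hyperbolic vertices $y$ in a component of $X$. It is therefore fixed by the stabiliser of that component. A component with no hyperbolic vertex has its stabiliser in $\cK$. So $S$ respects the pattern, and extends to $G$.
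\end{proof}

\subsection{An invariant lattice}

We will use the following observation twice. Let $V'\leq V$ be finitely generated, contain a non-trivial elliptic element, and have $\Delta(V')=1$. Then its central elliptic elements form an infinite cyclic group. So any automorphism $\alpha$ of $V$ preserving $V'$ has $s(\alpha)=\pm1$.

\begin{prop}
\label{prop:lattice}
The group $\Lambda$ preserves a lattice in $H^1(V;\Q_\Delta)$.
\end{prop}

\begin{proof}
It is enough to prove this for a finite index subgroup. Each cocycle $z$ agrees on elliptic elements with $\mu(z)\lambda$, for some $\mu(z)\in\Q$. This defines a $\Lambda$-invariant linear functional $\mu$ on $H^1(V;\Q_\Delta)$. For a cyclic elliptic subgroup, or a solvable GBS subgroup on which $\Delta$ is non-trivial, the first cohomology is one dimensional and is detected by $\mu$. This deals with solvable $V$.

Otherwise take $A$ and $\cK$ from Proposition~\ref{prop:short}, and let $S$ be a JSJ tree of $V$ over cyclic groups relative to $\cK$. If $S$ is not a point it extends to $G$, so in any case the inequality of Lemma~\ref{lem:rank} holds. Since $H^0(V;\Q_\Delta)=0$, the Mayer--Vietoris sequence shows that the kernel of
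\[
H^1(V;\Q_\Delta)\to\bigoplus_{v\in S/V}H^1(V_v;\Q_\Delta)
\]
has dimension $b_1(S/V)-1+k$. So this map is injective.

The deformation space of $S$ is $A$-invariant. Hence a finite index subgroup of $A$ preserves the conjugacy class of each non-cyclic $V_v$, and acts on the corresponding summand. We can replace the summands detected by $\mu$ with a single copy of $\Q$, on which the action is trivial. It remains to find an invariant lattice in each of the others.

If $\Delta(V_v)=1$, the observation above shows that $\Hom(V_v,\Z)$ is invariant. Otherwise $V_v$ is a non-solvable GBS group. It is rigid, and the incident edge groups are elliptic in all its cyclic splittings by Lemma~\ref{lem:GBSsplit}. So it has no cyclic splitting relative to the members of $\cK$ whose only fixed point is $v$. These form finitely many $V_v$-conjugacy classes, and so provide a filling set of $A$-bounded elements. Corollary~\ref{cor:lattice} applies to the stabiliser of $V_v$ in $A$.
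\end{proof}

\subsection{Twisting by roots}

\begin{lem}
\label{lem:adjacent}
Suppose $G$ splits over an ascending cyclic subgroup. Then it has a splitting with one orbit of edges, in which an edge stabiliser is ascending in the stabiliser of one of its endpoints.
\end{lem}

\begin{proof}
Take a splitting with one orbit of edges, and an edge $e$ with ascending stabiliser. Some translate of $e$ has a strictly larger stabiliser, and $G_e$ fixes the path to it. Moving along this path, we may assume that there is an adjacent edge $e'$ with $G_e<G_{e'}$. Let $w$ be their common vertex.

If $e'$ lies in the $G_w$-orbit of $e$, we are done. Otherwise $G$ is an HNN extension of $G_w$ whose stable letter $t$ conjugates $G_{e'}$ to $G_e$. Then $G=G_w*_{G_{e'}}\langle G_{e'},t\rangle$. This amalgam is non-trivial because $G$ is not solvable, and $G_{e'}$ is ascending in its second factor.
\end{proof}

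\begin{thm}
\label{thm:infinite}
If $G$ splits over an ascending cyclic subgroup, then $\Out(G)$ is not finitely generated.
\end{thm}

\begin{proof}
Take a splitting $S_0$ as in Lemma~\ref{lem:adjacent}, and let $C=\langle c\rangle$ be the stabiliser of an edge $e$ with endpoints $w_1$ and $w_2$. We may choose $t\in G_{w_1}$ with $tct^{-1}=c^n$ and $|n|\geq2$. The cylinder of $C$ has one $V$-orbit of edges. By Lemma~\ref{lem:rank} its quotient is not a loop, and $\Delta(V\cap G_{w_2})=1$.

\emph{A base vertex.}
Let $\cA$ consist of the trivial group and the cyclic subgroups commensurable with ascending subgroups. These are elliptic in every $G$-tree, so $S_0$ is a collapse of a JSJ tree $S$ over $\cA$. Let $Y$ be the cylinder of $C$ in $S$. The image of $e$ separates $Y/V$. As $\Delta(t)\neq1$, the side corresponding to $w_1$ contains a circuit or a vertex where $\Delta$ is non-trivial. By Lemma~\ref{lem:rank}, the other side is a tree. So there is a vertex $x$ of $Y$ which maps to $w_2$ and has valence one in $Y/V$.

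The group $G_x$ fixes no edge of $S$. If it did, it would be cyclic and commensurable with $C$. All edges at $x$ would then lie in $Y$ and form a single $G_x$-orbit, so $x$ would have valence one in the minimal tree $S$. Thus $G_x$ is a maximal elliptic subgroup, and is its own normaliser.

The deformation space of $S$ is invariant under $\Aut(G)$. It determines the maximal elliptic subgroups and the commensurability classes of the edge stabilisers. Consider the pairs consisting of one such subgroup and one such class, where the subgroup contains a member of the class. Each pair arises from a vertex of $S$ and an edge at that vertex, so the pairs form finitely many $G$-orbits.

Let $\Lambda_1\leq\Lambda$ be the stabiliser of $G_x$. By the previous paragraph, its image in $\Out(G)$ has finite index. The kernel is $V_x=V\cap G_x$, which is finitely generated. Since $\Delta(V_x)=1$, we have $s(\alpha)=\pm1$ for all $\alpha\in\Lambda_1$.

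\emph{Bounded denominators.}
Suppose $\Out(G)$ is finitely generated. Then so is $\Lambda_1$. It acts on
\[
0\to B^1(V;\Q_\Delta)\to Z^1(V;\Q_\Delta)\to H^1(V;\Q_\Delta)\to0,
\]
by $\pm1$ on the line $B^1$, and preserving a lattice in $H^1$ by Proposition~\ref{prop:lattice}. Lift a basis of that lattice to $Z^1$. The finitely many generators of $\Lambda_1$ and their inverses preserve the integer span of the lifts, up to finitely many elements of $B^1$. Adding these elements gives a $\Lambda_1$-invariant lattice in $Z^1$. Hence the numbers $(\alpha^*z_0)(t)$, for $\alpha\in\Lambda_1$, have bounded denominators.

\emph{The twists.}
For $k\geq1$, the element $r_k=t^{-k}ct^k$ of $G_{w_1}$ is a root of $c$, so it centralises $C$. The twist by $r_k$ about $e$ is an automorphism $\tau_k$ of $G$ which equals $\Ad(r_k)$ on $G_{w_1}$ and the identity on $G_{w_2}$. It fixes $c$ and $G_x$, so $\tau_k\in\Lambda_1$ and $s(\tau_k)=1$. But
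\[
(\tau_k^*z_0)(t)=z_0(r_ktr_k^{-1})=z_0(t)+\frac{1-n}{n^k}\,\lambda(c),
\]
and these numbers have unbounded denominators. This is a contradiction.
\end{proof}

We can now prove the remaining statements from the introduction.

\mainthm*

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{thm:infinite}. Assume (3). If $G$ is solvable, it is some $\BS(1,n)$ \cite[Section II.5]{LS}, and $\Out(G)$ is of type $\Finf$ by Subsection~\ref{sec:GBSbackground}. Otherwise apply Theorem~\ref{thm:mccool} with $\cH$ empty.
\end{proof}

\maincor*

\begin{proof}
The group $G/Z(G)$ is of type $\Finf$, so it is enough to consider $\Out(G)$. If $G$ is free or has torsion, it is hyperbolic. It then has no ascending subgroups, and Theorem~\ref{thm:mccool} applies.

Otherwise $G=G_0*F$, with $G_0$ a one-ended one-relator group. The conjugacy class of $G_0$ is invariant, so $\Out(G)$ maps onto $\Out(G_0)$. If $\Out(G_0)$ is not finitely generated, neither is $\Out(G)$. If $\Out(G_0)$ is of type $\Finf$ and $F\neq1$, then Propositions~\ref{prop:tree} and~\ref{prop:deformation}, applied to the Grushko deformation space, show that $\Out(G)$ is of type $\Finf$. The result now follows from Theorem~\ref{thm:main}.
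\end{proof}

\end{document}
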